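\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{Provable vitrification of monatomic 2D liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a liquid of identical atoms in two dimensions, with an isotropic pair potential and overdamped Langevin dynamics, can be quenched into a glass whose lifetime is bounded below independently of the number of atoms. The starting point is any finite-range $C^2$ potential with a hard core, for example a truncated Lennard-Jones-Gauss potential. Adding thin smooth ridges of height $H$ freezes the neighbour network of the liquid for a time $H^{-5}e^{cH/T}$ when $1/H\ll T\ll H$. A fixed perturbation of arbitrarily small height $\varepsilon$ gives a lifetime $e^{c\varepsilon/T}$ at all low temperatures. An unbounded perturbation, permeable at every $T>0$, gives a lifetime exceeding any prescribed function of $T$. These estimates bound the time-temperature-transformation (TTT) curve from below, also in examples where the equilibrium state is proved to have crystalline local order.
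\end{abstract}

\section{Introduction}

A glass is useful only as long as it does not crystallize. Model glass formers usually gain this resistance from a mixture of species, so it is natural to ask how long a glass can last when all atoms are identical and the forces are isotropic and pairwise.

The known answers are numerical. Dzugutov delayed crystallization with a potential that has a repulsive hump \cite{dz}. Mizuguchi and Odagaki \cite{mo} quenched $1024$ atoms in two dimensions with the Lennard-Jones-Gauss (LJG) potential \cite{et}. They found a nose-shaped TTT curve, and below about $0.6$ of the melting temperature their glass outlasted the simulation; see also \cite{mo2}. For soft spheres, Takaha, Mizuno and Ikeda observed an Arrhenius crystallization time with a small barrier, even though equilibrium relaxation is super-Arrhenius \cite{tmi}. The ``perfect glass'' of \cite{zst} avoids crystals by using three- and four-body forces.

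The closest rigorous results concern other situations. Funaki proved that a rigid crystal of Brownian particles persists if the temperature tends to zero fast enough as the system grows \cite{fu}. Bartholdi, Hartarsky and Mitrofanov proved a super-Arrhenius equilibrium relaxation time for a lattice spin model with multi-spin interactions \cite{bhm}. We know of no earlier lifetime bound, uniform in system size, for a quenched monatomic liquid.

In this paper we prove such bounds for designed potentials. Two physical ideas are borrowed. Thin barriers that slow the dynamics without changing the thermodynamics were used in simulations of colloids \cite{za,sv}, and fine corrugations of an energy are known to act as dry friction \cite{acj}.

A high barrier does not by itself give a proof. A quench releases an energy proportional to the number of atoms, which in a large sample exceeds any fixed barrier. Stress can concentrate on one pair, and a pair sliding off a barrier can push another pair over it. Our contribution is an estimate that controls these collective events far from equilibrium. It rests on an instability of a single atom, which holds whatever the distant atoms do.

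Section 2 defines the model and the quench. Section 3 states and proves the results, and Section 4 discusses their scope.

\section{Model and Langevin dynamics}

We place $N$ atoms on a square torus of side $L$, with density $\rho=N/L^2$, and set $k_B=1$. The atoms have a hard core of diameter $b>0$, so the configuration space is $\Omega=\{X:r_{ij}>b\text{ for all }i\ne j\}$. Outside the core the pair potential is
\[
V(r)=U(r)+W(r),\qquad W\ge0 .
\]
The base potential $U\in C^2[b,\infty)$ is arbitrary, except that it vanishes for $r\ge R$. We assume $L>4R$. At most $n=\lfloor(1+2R/b)^2\rfloor$ atoms fit in a disc of radius $R$. We write $\|U\|$ for the supremum norm and $\|W\|_1=\int W\,dr$.

Fix radii
\[
b=r_1<r_2<\dots<r_m<R,\qquad m\ge2 .
\]
The perturbation $W$ will be supported in thin shells around these radii and will be smooth away from the radii themselves. We always require it to be \emph{permeable}:
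\begin{equation}\label{perm}
\int_b^R e^{W(r)/T}\,dr<\infty\qquad\text{for every }T>0 .
\end{equation}

\paragraph{Dynamics.}
Let $E(X)=\sum_{i<j}V(r_{ij})$, let $\nu$ be the uniform probability on all $N$-tuples of points, and let $\gamma=Z^{-1}e^{-E/T}1_\Omega\,\nu$ be the Gibbs state. The atoms follow
\[
dX=-\nabla E\,dt+\sqrt{2T}\,dB ,
\]
with reflection at the cores. Precisely, $X_t$ is the conservative reversible diffusion associated with the closure of the form $\mathcal E(\psi)=T\int|\nabla\psi|^2d\gamma$ on smooth functions \cite{fot}.

By (\ref{perm}) and H\"older's inequality, $e^{E/T}$ is integrable on $\Omega$. Convergence in the form norm therefore implies convergence in $W^{1,1}(\Omega)$. This shows that the form is closable, and that a function with $\mathcal E(\psi)=0$ is constant on each connected component of $\Omega$. Thus $W$ does not break ergodicity at any positive temperature.

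\paragraph{The quench.}
At time zero the atoms have a law $\mu$ on $\Omega$, and afterwards they evolve at temperature $T$. We assume only the following.
\begin{quote}
(L) For every $i$, the conditional density of $x_i$ given the other atoms is at most $G/L^2$.
\end{quote}
By averaging, the same bound holds given any subset of the other atoms. Hence $d\mu/d\nu\le G^N$, and the $k$-point correlation functions are at most $(G\rho)^k$.

Equilibrium liquids satisfy (L). Let $\alpha$ be the area of $\{x:W(|x|)>0\}$ and suppose $\rho(\pi b^2+\alpha)<1$. The energy of one atom is always at least $-n\|U\|$. It is at most $n\|U\|$ on a set of area at least $L^2-N(\pi b^2+\alpha)$. So the Gibbs state of $U$ or of $V$ at any temperature $T_0\in(0,\infty]$ satisfies (L) with
\begin{equation}\label{G}
G=\frac{e^{2n\|U\|/T_0}}{1-\rho(\pi b^2+\alpha)} .
\end{equation}
For the truncated LJG potential with $b=0.4$ and thin shells, this covers densities up to $1.9$. The bound does not involve the height of $W$, so the quench may start far above that height.

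\paragraph{Ridges.}
We use a smooth even profile $g$, supported in $(-1,1)$, such that
\begin{equation}\label{g}
0\le g\le1,\quad |g'|\le4,\quad g''\le8,\quad g''\le-19n\ \text{ on }[-2\kappa,2\kappa]
\end{equation}
for some $\kappa\in(0,1/20)$. To obtain it, convolve $(1-2|s|)_+^2$ with a narrow smooth even probability density $\chi$. Then $g''\le8-8\chi$, and it suffices that $\chi\ge1+19n/8$ near zero. A \emph{ridge} of height $h$, half-width $w$ and centre $z$ is the function $h\,g((r-z)/w)$. The simplest perturbation has one ridge for each radius:
\begin{equation}\label{WH}
W_H(r)=H\sum_{k=1}^m g\Big(\frac{r-z_k}{w}\Big),\qquad w=H^{-2},
\end{equation}
where $z_1=b+w$ and $z_k=r_k$ for $k\ge2$. The first ridge only modifies the edge of the core. For $m=2$ there is one further ridge.

\section{Results}

Call atom $i$ \emph{intact} at time $t$ if none of its distances $r_{ij}(s)$, $0\le s\le t$, has ever equalled one of $r_1,\dots,r_m$. Let $f(t)$ be the expected fraction of atoms that are not intact.

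Below, $c>0$ depends only on $R/b$. Constants $C$ may depend on $U,b,R,G$, the radii and the parameter $\varepsilon$. They never depend on $N,L,T,t$ or $H$. The perturbations $W$ do not depend on $N,L,T$ or $\mu$.

\begin{theorem}[smooth potentials]\label{t1}
Let $W=W_H$ with $H$ sufficiently large. For every initial law satisfying (L) and every $T>0$,
\[
f(t)\le C\Big(\sqrt{T/H}+\frac1{\sqrt{HT}}\Big)\qquad\text{for }t\le H^{-5}e^{cH/T}.
\]
\end{theorem}

One such potential covers any given compact range of positive temperatures. The next theorem reaches $T\to0$ with a fixed potential.

\begin{theorem}[all low temperatures]\label{t2}
Let $0<\varepsilon\le1$. In each case below there are $T_*>0$ and a permeable $W$, supported within $\varepsilon$ of the radii and with $\|W\|_1\le\varepsilon$, such that the conclusion holds for all $T\le T_*$ and all initial laws satisfying (L).
\begin{itemize}
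\item[(a)] One can take $0\le W\le\varepsilon$ and obtain $f(t)\le C\sqrt T$ for $t\le e^{c\varepsilon/T}$.
\item[(b)] Given any nonincreasing function $\tau:(0,1]\to[1,\infty)$, one can obtain $f(t)\le C\sqrt T$ for $t\le\tau(T)$.
\end{itemize}
\end{theorem}

To pass to the TTT curve we need measures of order. Say that two atoms are \emph{linked} if their distance is less than $r_m$. Say that an atom is \emph{$\eta$-ordered} if it has two links whose lengths differ by at most $\eta$.

The second notion is deliberately generous. If a crystal has a period $v$, an atom at $x$ has partners at $x\pm v$. Provided $|v|<r_m-\eta/2$, it stays $\eta$-ordered under displacements of size $\eta/4$. This holds for any lattice, basis and orientation. Let $x(t)$ be the expected fraction of $\eta$-ordered atoms and put
\[
t_\times(T)=\inf\{t:x(t)\ge1/2\}.
\]

\begin{theorem}[structure of the glass]\label{t3}
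Assume (L).
\begin{itemize}
\item[(a)] Fix a finite connected graph, such as a ring of three, four or five links. The expected absolute change, between times $0$ and $t$, in its number of induced copies in the link network is at most $C'Nf(t)$, where $C'$ depends only on the graph and $n$. The expected fraction of atoms with at least $k$ links is at most $(G\rho\pi r_m^2)^k/k!+f(t)$.
\item[(b)] If $r_{k+1}-r_k\le\eta$ for all $k$, then
\[
x(t)\le6\pi^2G^2\rho^2r_m^3\,\eta+f(t).
\]
\end{itemize}
\end{theorem}

Given $G,\rho$ and $r_m$, choose $\eta$ so that the first term in (b) is at most $1/4$, and then choose the radii. In the three constructions we obtain, respectively,
\[
t_\times\ge H^{-5}e^{cH/T},\qquad t_\times\ge e^{c\varepsilon/T},\qquad t_\times\ge\tau(T).
\]
The first bound holds for $C/H\le T\le H/C$ and the other two for all small $T$. All three are uniform in $N$.

The last theorem shows that the perturbation leaves the crystal in place.

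\begin{theorem}[equilibrium]\label{t4}
Let $\rho\pi b^2<1$.
\begin{itemize}
\item[(a)] A ground state of $U$ whose distances avoid $\supp W$ is a ground state of $V$. The free energies per atom satisfy $0\le F_V-F_U\le\pi G\rho R\|W\|_1$, where $G$ is given by (\ref{G}) with $T_0=T$ and $\alpha=0$.
\item[(b)] Let $b=0.95$. Suppose $U(1)=-1$, $U(r)>-1$ for $r\ne1$, and $U=0$ for $r\ge1.05$. Suppose $W$ vanishes on a fixed neighbourhood of the distances of the unit triangular lattice, and let $0<\eta\le0.1$. For small $T$, the expected fraction of atoms under $\gamma$ that lack six neighbours at distances within $\eta/2$ of $1$ is at most
\[
C''\big(N^{-1/2}+T\log(1/T)\big).
\]
The constant $C''$ depends only on $U,R,\rho,\eta$ and the neighbourhood.
\end{itemize}
\end{theorem}

If $r_m>1.05$, almost all atoms in (b) are therefore $\eta$-ordered at equilibrium, for small $T$ and large $N$. As a concrete example take $m=2$, $r_2=1.1$, $\rho=0.2$, and quench from the hard-disc fluid, for which $G<2.32$. At equilibrium almost every atom has six links. In the glass, Theorem \ref{t3}(a) bounds the fraction of such atoms by $0.05+f(t)$.

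\subsection*{An instability of one atom}

We say that $V$ has a \emph{screen} with parameters $a,\ell,\Lambda>0$, where $a\le b/20$, if the following objects exist. The first is a smooth function $p:[0,\infty)\to[0,1]$ which vanishes on $[0,b]$ and at every $r_k$, and equals $1$ on $[R,\infty)$. The second is a finite family of disjoint intervals $[z-2a,z+2a]\subset(b,R)$, called \emph{caps}. They must satisfy:
\begin{itemize}
\item[(S1)] $|p'|\le1/\ell$, and $p'=0$ outside the middle halves $[z-a,z+a]$ of the caps.
\item[(S2)] The closed $3a$-neighbourhood of $\supp p$ lies in $(b,\infty)$. On it, $V$ is $C^2$, with $V''\le\Lambda/n$ and $V'/r\le\Lambda/n$.
\item[(S3)] $V''\le-2\Lambda$ on every cap.
\end{itemize}
Let $A_i\subset\Omega$ be the set where all distances $r_{ij}$, $j\ne i$, lie in $\supp p$ and at least one lies in the middle half of a cap. No condition is placed on distances that do not involve atom $i$.

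\begin{lemma}\label{l1}
For every smooth $\psi$,
\[
\int_{A_i}\psi^2d\gamma\le\frac{8nT}{\Lambda}\int|\nabla_i\psi|^2d\gamma+3n\,e^{-\Lambda a^2/2T}\int\psi^2d\gamma .
\]
\end{lemma}

\begin{proof}
We begin in one dimension. Let $\phi''\le-\Lambda$ on $[-2a,2a]$, put $\omega=e^{-\phi/T}$, and let $s_0$ maximize $\phi$ on $[-a,a]$. If $s_0<a$, then $\phi'(s_0)\le0$. For $s_0\le s\le y\le2a$ this gives $\phi(y)\le\phi(s)-\Lambda(y-s)^2/2$, that is,
\[
\sqrt{\omega(s)}\le K(y-s)\sqrt{\omega(y)},\qquad K(u)=e^{-\Lambda u^2/4T}.
\]
Writing $\psi(s)=\psi(s+a)-\int_s^{s+a}\psi'$, we find for $s\in[s_0,a]$
\[
(|\psi|\sqrt\omega)(s)\le K(a)\,(|\psi|\sqrt\omega)(s+a)+\int_s^{s+a}K(y-s)\,(|\psi'|\sqrt\omega)(y)\,dy .
\]
Now square and integrate over $[s_0,a]$, using Young's convolution inequality and $\int_0^\infty K=\sqrt{\pi T/\Lambda}$. The right side involves only the interval $[s_0,2a]$. Adding the mirror estimate on $[-a,s_0]$ gives
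\begin{equation}\label{1d}
\int_{-a}^a\psi^2\omega\le\frac{2\pi T}{\Lambda}\int_{-2a}^{2a}\psi'^2\omega+2e^{-\Lambda a^2/2T}\int_{-2a}^{2a}\psi^2\omega .
\end{equation}

Next fix all atoms other than $i$, and choose an atom $j$ and a cap with centre $z$. Consider a radial segment $x_i=x_j+(z+s)e$, $|s|\le2a$, whose middle half meets $A_i$. Along it every $r_{il}$ stays within $3a$ of $\supp p$, so the segment lies in $\Omega$.

For $l\ne j$, the second derivative of $V(r_{il})$ along the segment is a convex combination of $V''$ and $V'/r$. By (S2) it is at most $\Lambda/n$. At each point at most $n$ atoms contribute. The pair $(i,j)$ contributes at most $-2\Lambda$ by (S3). The total energy therefore has second derivative at most $-\Lambda$, and (\ref{1d}) applies.

The polar Jacobian varies along the segment by a factor at most $1+4a/b\le6/5$. Including it raises the constants $2\pi$ and $2$ in (\ref{1d}) to at most $8$ and $3$. Integrate over the admissible directions $e$, and sum over $j$ and the caps. Each point $x_i$ lies in at most $n$ of the resulting annuli, because the caps are disjoint. Integration over the other atoms completes the proof.
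\end{proof}

\subsection*{The many-body estimate}

We use three standard facts. Here $P_\gamma$ is the law of the stationary process.

First, for smooth $u$, the martingale parts $M^u$ of $u(X_s)-u(X_0)$ are continuous, with $\langle M^u,M^v\rangle_t=2T\int_0^t\nabla u\cdot\nabla v(X_s)\,ds$. The Lyons--Zheng decomposition \cite{lz}, \cite[Theorem 5.7.1]{fot} states that $P_\gamma$-almost surely
\begin{equation}\label{LZ}
u(X_s)-u(X_0)=\tfrac12M^u_s-\tfrac12\big(\widehat M^u_t-\widehat M^u_{t-s}\big),\qquad 0\le s\le t.
\end{equation}
A hat denotes evaluation on the reversed path $s\mapsto X_{t-s}$, which also has law $P_\gamma$.

Second, for bounded $v$, the Feynman--Kac formula and the spectral theorem give
\begin{equation}\label{FK}
\log\E_\gamma\exp\int_0^tv(X_s)\,ds\le t\sup\Big\{\int v\psi^2d\gamma-\mathcal E(\psi):\int\psi^2d\gamma=1\Big\}.
\end{equation}

Third, for any bounded path functional $\Phi$,
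\begin{equation}\label{ent}
\E_\mu\Phi\le\Ent(\mu|\gamma)+\log\E_\gamma e^{\Phi},
\end{equation}
where $\Ent$ is relative entropy. The use of (\ref{FK}) and (\ref{ent}) to control a system out of equilibrium comes from the theory of hydrodynamic limits \cite{kl}.

\begin{lemma}\label{l2}
Suppose $V$ has a screen, $\|W\|_1\le1$, and $\mu$ satisfies (L). Let $\sigma$ be the length of $\{r>b:p(r)<1\}$. Then
\begin{equation}\label{main}
f(t)\le C\sigma+C\sqrt{\frac{T}{\Lambda\ell^2}}\;\Big(1+\frac1T+\Lambda t\,e^{-\Lambda a^2/2T}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
y=\Lambda t\,e^{-\Lambda a^2/2T},\qquad S=\int_0^t\sum_i1_{A_i}(X_s)\,ds,\qquad \lambda=\frac{\ell}{16n^2}\sqrt{\frac\Lambda T}.
\]
If $\lambda<1$, then (\ref{main}) is trivial because $f\le1$. So assume $\lambda\ge1$.

\emph{Step 1: time spent on caps.} Multiply Lemma \ref{l1} by $\Lambda/8n$ and sum over $i$. The gradient terms add up to $\mathcal E(\psi)$, so (\ref{FK}) yields
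\begin{equation}\label{S}
\E_\gamma\exp\Big(\frac{\Lambda S}{8n}\Big)\le e^{Ny}.
\end{equation}

\emph{Step 2: detecting the first crossing.} Define the smooth function
\[
\theta_i(X)=\prod_{j\ne i}p(r_{ij}).
\]
It vanishes whenever a distance of atom $i$ equals some $r_k$. Let $D$ be the number of atoms with $\theta_i(X_0)=1$ and $\theta_i(X_s)=0$ for some $s\le t$. By (L), the probability that $\theta_i(X_0)<1$ is at most $2\pi RG\rho\sigma$. Since $\rho\le4/\pi b^2$,
\begin{equation}\label{fD}
f(t)\le C\sigma+\E_\mu D/N .
\end{equation}

The gradient of $\theta_i$ vanishes on $\Omega\setminus A_i$. Indeed, if some $r_{ij}\notin\supp p$, then $\theta_i$ is locally zero, and otherwise (S1) applies. Moreover $|\nabla_i\theta_i|\le n/\ell$. For $j\ne i$ we have $|\nabla_j\theta_i|\le1/\ell$, with $\nabla_j\theta_i=0$ unless $r_{ij}<R$. Therefore
\[
|\nabla\theta_i|^2\le2n^2\ell^{-2}1_{A_i}.
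\]
For each $j$, at most $n+1\le2n$ of the vectors $\nabla_j\theta_i$ are nonzero. Cauchy--Schwarz then gives, whenever all $|\beta_i|\le1$,
\begin{equation}\label{ov}
\Big|\sum_i\beta_i\nabla\theta_i\Big|^2\le4n^3\ell^{-2}\sum_i1_{A_i}.
\end{equation}

\emph{Step 3: an exponential moment.} Let $M^i$ be the martingale part of $\theta_i$, stopped when its absolute value reaches $1/2$. Put $Y=\sum_i(M^i_t)^2$. If atom $i$ is counted in $D$, then (\ref{LZ}) gives
\[
1\le\tfrac12\sup_{s\le t}|M^{\theta_i}_s|+\sup_{s\le t}|\widehat M^{\theta_i}_s| .
\]
One of these suprema exceeds $1/2$. Hence $D\le4(Y+\widehat Y)$.

By It\^o's formula, $Y=I+Q$, where $I=\sum_i\int_0^t2M^i\,dM^i$ and $Q=\sum_i\langle M^i\rangle_t$. Since $|2M^i|\le1$, the bounds of Step 2 show that both $\langle I\rangle$ and $Q$ are at most $8n^3T\ell^{-2}S$. The exponential supermartingale gives $\E_\gamma e^{2\lambda I-2\lambda^2\langle I\rangle}\le1$. By Cauchy--Schwarz and $\lambda\ge1$,
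\[
\E_\gamma e^{\lambda Y}\le\Big(\E_\gamma e^{2\lambda^2\langle I\rangle+2\lambda Q}\Big)^{1/2}\le\Big(\E_\gamma e^{32n^3\lambda^2TS/\ell^2}\Big)^{1/2}\le e^{Ny/2}.
\]
The last inequality is (\ref{S}), because $32n^3\lambda^2T/\ell^2=\Lambda/8n$. As $\widehat Y$ has the same law as $Y$, another use of Cauchy--Schwarz gives
\begin{equation}\label{D}
\E_\gamma e^{\lambda D/8}\le e^{Ny/2}.
\end{equation}

\emph{Step 4: the cost of the quench.} We have $\inf E\ge-Nn\|U\|/2$, so $\log Z\le Nn\|U\|/2T$. By (L),
\[
\E_\mu E(X_0)\le N\big(n\|U\|/2+\pi G\rho R\|W\|_1\big).
\]
Consequently
\[
\Ent(\mu|\gamma)=\Ent(\mu|\nu)+\frac{\E_\mu E(X_0)}{T}+\log Z\le CN\Big(1+\frac1T\Big).
\]
Apply (\ref{ent}) with $\Phi=\lambda D/8$ and use (\ref{D}). This gives $\E_\mu D/N\le C\lambda^{-1}(1+1/T+y)$. Together with (\ref{fD}), it proves (\ref{main}).
\end{proof}

\subsection*{Proofs of the theorems}

Put $K_U=\max(\|U''\|,\|U'\|/b)$. Consider ridges with disjoint supports and half-widths at most $b/20$. Select a height $h$ and a half-width $w$ with $h/w^2\ge K_U$, and set
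\begin{equation}\label{par}
a=\kappa w,\qquad \Lambda=\frac{9nh}{w^2},\qquad\text{so that}\quad\frac{\Lambda a^2}{2}=2ch,\quad c:=\frac{9n\kappa^2}{4}.
\end{equation}
Consider a region that meets only ridges whose ratio of height to squared half-width is at most $h/w^2$. There, (\ref{g}) shows that $V''$ and $V'/r$ are at most $9h/w^2=\Lambda/n$. Within $2a$ of the centre of a ridge of the selected size, $V''\le-(19n-1)h/w^2\le-2\Lambda$. These are the inequalities required in (S2) and (S3).

\begin{proof}[Proof of Theorem \ref{t1}]
For large $H$ the ridges in (\ref{WH}) are disjoint and $\|W_H\|_1\le2m/H\le1$. Use (\ref{par}) with $h=H$ and $w=H^{-2}$, and centre the caps at $z_1,\dots,z_m$.

Let $p$ rise from $0$ to $1$ across $[z_1-a,z_1+a]$. For $k\ge2$, let it fall to zero at $z_k$ and return to $1$ within $[z_k-a,z_k+a]$. This can be done with $\ell=a/2$. Since $z_1-4a>b$, we have a screen, with $\sigma\le CH^{-2}$, $\Lambda=9nH^5$ and $\Lambda\ell^2=cH$. Lemma \ref{l2} gives
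\[
f(t)\le CH^{-2}+C\sqrt{T/H}\,\big(1+1/T+H^5t\,e^{-2cH/T}\big),
\]
which implies the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For $r>b$ let $d(r)=\min_k|r-r_k|$. For each integer $q\ge q_0$, the set $\{2^{-q}\le d(r)\le2^{1-q}\}$ is a finite union of intervals of length $2^{-q}$. Tile each interval with $2^q$ ridges of half-width $w_q=4^{-q}/2$ and height $h_q$. Call these ridges generation $q$, and let $W$ be the sum of all generations.

The heights will be nondecreasing, with $\varepsilon\le h_q\le q$ and $h_q/q\to0$. For large $q_0$, the shells around different radii are disjoint, lie below $R$ and are within $\varepsilon$ of the radii. We also have $w_q\le b/20$, $h_q/w_q^2\ge K_U$ and
\[
\|W\|_1\le2m\sum_{q\ge q_0}q\,2^{-q}\le\varepsilon .
\]
Permeability holds because $\sum_q2^{-q}e^{h_q/T}<\infty$ for every $T>0$.

Each generation supplies a screen. Fix $q$, use (\ref{par}) with $h_q$ and $w_q$, and centre the caps on the ridges of generation $q$. Let $p=0$ where $d\le2^{-q}$ and $p=1$ where $d\ge2^{1-q}$. In between, let $p$ change by $2^{-q}$ across the middle half of each cap. This can be done with $\ell=2^qa$.

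On the $3a$-neighbourhood of $\supp p$ we have $d\ge2^{-q}+w_q-4a>2^{-q}$. This neighbourhood therefore meets no finer generation, and the coarser ones have smaller ratios $h/w^2$. So (S1)--(S3) hold, with
\[
\sigma\le C2^{-q},\qquad\Lambda=36n\,h_q16^q,\qquad\Lambda\ell^2=4c\,h_q4^q .
\]
For $T\le1$ and any $q\ge q_0$ with $2^q\ge1/T$, Lemma \ref{l2} now gives
\begin{equation}\label{gen}
f(t)\le C\sqrt T\,\big(1+h_q16^q\,t\,e^{-2ch_q/T}\big).
\end{equation}

For (a), take $h_q=\varepsilon$ and choose $q$ with $1/T\le2^q<2/T$. If $t\le e^{c\varepsilon/T}$, the second term in the bracket is at most $16T^{-4}e^{-c\varepsilon/T}$, which is bounded.

For (b), choose integers $q_k$, $k\ge1$, with $q_1=q_0$ sufficiently large and
\[
q_{k+1}\ge2q_k,\qquad q_k\ge\max\Big\{k+1,\ \log\tau\Big(\frac1{k+1}\Big)\Big\}.
\]
Put $h_q=q_k/\sqrt k$ for $q_k\le q<q_{k+1}$. These heights are nondecreasing, lie in $[1,q]$, and satisfy $h_q/q\to0$. Given $1/(k+1)<T\le1/k$, use (\ref{gen}) with $q=q_k$. We have $h_q16^q\le e^{4q}$, $\tau(T)\le e^q$ and $h_q/T\ge q\sqrt k$. For $t\le\tau(T)$, the second term in the bracket is thus at most $e^{5q-2cq\sqrt k}$. This is at most $1$ once $T$ is small enough that $2c\sqrt k\ge5$.
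\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Paths are continuous, so an intact atom has exactly its initial links. A set of intact atoms therefore induces the same graph at times $0$ and $t$. Degrees are at most $n$, so at either time each remaining atom belongs to a bounded number of connected sets of a given size. This proves the first claim in (a). For the second, (L) bounds the expected number of $k$-element sets initially linked to a given atom by $(G\rho\pi r_m^2)^k/k!$.

For (b), each link of an intact atom stays in one interval $(r_k,r_{k+1})$. If such an atom is $\eta$-ordered at time $t$, it was $3\eta$-ordered at time $0$. By (L), the latter event has probability at most $(G\rho)^2\cdot\pi r_m^2\cdot2\pi r_m\cdot3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
The ground-state claim and $F_V\ge F_U$ follow from $W\ge0$. By Jensen's inequality, $N(F_V-F_U)$ is at most the mean of $\sum_{i<j}W(r_{ij})$ in the Gibbs state of $U$. Condition (L) bounds this mean by $N\pi G\rho R\|W\|_1$.

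For (b) we use the neighbour count familiar from sticky discs \cite{hr}. Two atoms within $1.05$ of a third subtend there an angle whose cosine is at most $1-0.95^2/(2\cdot1.05^2)<0.6<\cos(2\pi/7)$. So no atom has more than six such neighbours. Let $N_d$ count the atoms that fail the condition in (b), and put
\[
\delta=\inf\{1+U(r):r\ge b,\ |r-1|\ge\eta/2\}\in(0,1].
\]
Summing the energy atom by atom gives $E\ge-3N+\delta N_d/2$.

We may assume that $N$ is large. Since $L>1.68\sqrt N$, a rhombic patch of the triangular lattice with $N$ sites and $3N-O(\sqrt N)$ bonds fits in the torus without interacting with its images. Place one atom in a disc of radius $T$ around each site, in any of the $N!$ orders. For small $T$ these configurations lie in $\Omega$, do not feel $W$, and have energy at most $E_1=-3N+O(\sqrt N+TN)$. Hence
\[
Z\ge N!\,(\pi T^2/L^2)^Ne^{-E_1/T}\ge(\pi\rho T^2/e)^Ne^{-E_1/T}.
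\]
Since $\int E\,d\gamma=-T\log Z-T\Ent(\gamma|\nu)\le-T\log Z$, we obtain
\[
\int E\,d\gamma\le-3N+O\big(\sqrt N+NT\log(1/T)\big).
\]
Comparison with the lower bound on $E$ proves (b).
\end{proof}

\section{Discussion}

The simulations of \cite{mo} showed that one monatomic 2D glass, at one system size, survives beyond the available computing time. We have proved that monatomic 2D glasses exist whose lifetime is at least Arrhenius for every system size. Potentials with this property lie arbitrarily close, in the supremum norm, to every finite-range $C^2$ potential with a hard core. If unbounded but permeable perturbations are allowed, the low-temperature branch of the TTT curve can rise faster than any given function. Neither several species nor many-body forces are needed, and the crystal need not be removed from the phase diagram.

The mechanism differs from the pentagonal frustration proposed for the LJG system. An atom on a sufficiently concave cap is unstable against its own displacement, and its remaining neighbours are too soft to hold it. The innermost ridges ensure that this stays true until the atom's first crossing, because they keep it away from the infinitely stiff cores. Lemma \ref{l2} then shows that the energy released by the quench can pay for only a small fraction of first crossings.

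The results have definite limits. They concern modified potentials and overdamped dynamics in a periodic cell, and they do not determine the lifetime of the unmodified LJG glass. The constant $c$ is small and has not been optimized. A fixed smooth potential is covered only for $T\gg1/H$, while the perturbations of Theorem \ref{t2} oscillate infinitely often near the radii. Finally, we bound the TTT curve only from below. A matching upper bound, and a smooth potential for which the lower bound holds as $T\to0$, are not obtained here.

\end{document}
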